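\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\newtheorem{la}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{dca}{Denjoy--Carleman--Ahlfors Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}

\begin{document}
\title[Omitted values and direct singularities]{Omitted values and direct
singularities of entire functions: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Eremenko proved that if an entire function omits a value
$a$, then every simply connected domain not containing $a$ has disconnected
preimage. We deduce this in a few lines from Liouville's theorem, and find
that the preimage has infinitely many components. We also give a short proof,
free of measure theory and of the boundary theory of conformal maps, of their
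theorem on direct singularities which are not logarithmic. Their extension of
the first result to locally omitted values of functions of finite order is
false: we show that $e^z\cos\sqrt z$ is a counterexample.
\end{abstract}
\maketitle

\section{Introduction and results}

In the iteration theory of a transcendental entire function $f$, one would
like to know which singular values must lie in a \emph{completely invariant
domain}, that is, in a component $D$ of the Fatou set with $f^{-1}(D)=D$.
Such a component is simply connected by a theorem of
Baker~\cite[Theorem~1]{Bak75}. This leads to a question in which no iteration
occurs: which points must belong to a simply connected domain whose preimage
is connected?

The principal result of Bergweiler and Eremenko~\cite[Theorem~1]{BE} says that
an omitted value is such a point. We prove it in a slightly stronger form.

\begin{theorem}\label{t1}
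Suppose that a non-constant entire function $f$ does not take the value
$a\in\C$. Then for every simply connected domain $D\subset\C\setminus\{a\}$
the set $f^{-1}(D)$ has infinitely many components. In particular, it is
disconnected.
\end{theorem}

As in~\cite{BE}, Baker's theorem now gives the dynamical statement.

\begin{cor}
An omitted value of a transcendental entire function lies in every completely
invariant domain of this function.
\end{cor}

The proof in~\cite{BE} uses Iversen's theorem on the continuation of inverse
branches to lift a loop around $a$, closes up the lift, and computes a winding
number. Ours takes logarithms and applies Liouville's theorem; no curves or
inverse branches of $f$ appear. The logarithmic change of variable is of course
classical (see~\cite{EL} for its use in dynamics), and the argument may have
been noticed by others. We know of no published proof besides the one
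in~\cite{BE}, on which \cite[Theorem~1.3(h)]{RS} also relies.

The same change of variable is useful when $a$ is only \emph{locally omitted}.
This means that $f\neq a$ on some component of $f^{-1}(B(a,r))$, for some
$r>0$, where $B(a,r)=\{w:|w-a|<r\}$. It leads to a short proof of the next two
results, which are Theorems~5 and~4 of~\cite{BE}. The terminology is explained
in Section~2.

\begin{theorem}\label{t2}
Let $f$ be a transcendental entire function, and let $U$ be a neighborhood of
a direct, non-logarithmic singularity of $f^{-1}$ over $a\in\C$. Then $U$ is a
neighborhood of a second direct singularity over~$a$.
\end{theorem}

\begin{theorem}\label{t3}
If $f$ is a transcendental entire function of finite order, then $f^{-1}$ has
a logarithmic singularity over each locally omitted value $a\in\C$.
\end{theorem}

From~\cite{BE} we keep the idea of dividing a neighborhood of the singularity
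by a cross-cut, on both sides of which $f$ comes arbitrarily close to~$a$.
There the cross-cut is found by means of the continuous extension of a Riemann
map, Beurling's theorem on boundary values, the Poisson representation, and a
covering lemma applied to a singular measure. Waterman~\cite{Wa} builds on the
same method. We need none of these tools, because a cross-cut joining two
points where $\log(f-a)$ takes the same value already does what is required.

Theorem~2 of~\cite{BE} asserts that for $f$ of finite order, $f^{-1}(D)$
remains disconnected if $a$ is merely a critical value or a locally omitted
value. We give no proof of that assertion, since it is false. Its derivation
relies on an argument of Baker~\cite{Ba} in which Duval later found a gap.
Rempe-Gillen and Sixsmith~\cite[Theorem~1.2]{RS} showed that for $e^z+z$ there
are disjoint simply connected domains with connected preimages, and at most one
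of these can contain a given critical value. They also constructed an example
with logarithmic singularities \cite[Theorem~1.8]{RS}, whose statement does not
specify the order. Adapting their method, we show that the case of a locally
omitted value fails already for an explicit function of order one.

\begin{theorem}\label{t4}
The value $0$ is locally omitted by $f(z)=e^z\cos\sqrt z$, and there is a
simply connected domain $D\subset\C\setminus\{0\}$ for which $f^{-1}(D)$ is
connected.
\end{theorem}

Section~2 collects the background for Theorems~\ref{t2} and~\ref{t3}.
Theorems~\ref{t1}--\ref{t3} are proved in Section~3; the proof of
Theorem~\ref{t1} can be read at once. The example of Theorem~\ref{t4} is
treated in Section~4 and is not used in the other proofs. We do not discuss
the converse result \cite[Theorem~3]{BE}.

\section{Preliminaries}

We follow Iversen's terminology~\cite{I}; see also the survey~\cite{E}.
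A \emph{transcendental singularity} of $f^{-1}$ over $a\in\C$ is a family
$(U_r)_{r>0}$, increasing with $r$ and with empty intersection, in which $U_r$
is a component of $f^{-1}(B(a,r))$. The sets $U_r$ are its
\emph{neighborhoods}. To define such a family it is enough to give $U_r$ for a
sequence of radii tending to~$0$. The singularity is \emph{direct} if
$f\neq a$ on some $U_r$, and \emph{logarithmic} if some $U_r$ is a universal
covering of $B(a,r)\setminus\{a\}$ under~$f$.

The following classical result \cite[\S XI.4]{Ne} serves only to pass from
Theorem~\ref{t2} to Theorem~\ref{t3}, as it does in~\cite{BE}.

\begin{dca}
If $f$ is an entire function of finite order, then the number of direct
singularities of $f^{-1}$ is finite.
\end{dca}

A \emph{cross-cut} of a domain $W$ is an open Jordan arc $\gamma\subset W$
whose endpoints lie on $\partial W$. If $W$ is simply connected, then
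$W\setminus\gamma$ has exactly two components, and $\gamma$ lies on the
boundary of each \cite[\S2.4]{Po}.

Our analytic tool is a simple form of Iversen's theorem, with the usual proof
of Phragm\'en--Lindel\"of type. We write $\D=B(0,1)$.

\begin{la}\label{dense}
Let $V$ be a domain which is not dense in $\C$, and let $F:V\to\D$ be
holomorphic. If $|F(z)|\to1$ as $z$ tends to any finite boundary point of $V$,
then $F(V)$ is dense in~$\D$.
\end{la}

{\em Proof.} Otherwise we may compose $F$ with an automorphism of $\D$ and
assume that $1/F$ is bounded. Let $c$ be a point at distance $\delta>0$
from~$V$. For each positive integer $N$, the function $F(z)^{-N}/(z-c)$ tends
to $0$ at infinity, and the upper limit of its modulus at each finite boundary
point is at most $1/\delta$. By the maximum principle,
$|F(z)|^{-N}\leq|z-c|/\delta$ in~$V$. Since $|F(z)|<1$, this fails for
large~$N$. \qed

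\section{Proof of Theorems 1, 2 and 3}

{\em Proof of Theorem~\ref{t1}.}
Write $f=a+e^g$ with $g$ entire, and let $L$ be a branch of $\log(w-a)$ in~$D$.
The domains $D_k=L(D)+2\pi ik$, $k\in\Z$, are pairwise disjoint, since
exponentiating $L(w)+2\pi ik=L(w')+2\pi ik'$ gives $w=w'$ and hence $k=k'$.
Therefore
$$f^{-1}(D)=\bigcup_{k\in\Z}g^{-1}(D_k)$$
is a union of disjoint open sets. None of them is empty: if $g$ omitted $D_k$,
then for $c\in D_k$ the function $1/(g-c)$ would be entire, bounded and
non-constant. \qed

\medskip

Now let $f$ be a transcendental entire function, and let $U$ be a component of
$f^{-1}(B(a,r))$ on which $f\neq a$. As $f$ is unbounded, $U$ is not dense
in~$\C$. The maximum principle shows that every component of the preimage of a
disc is simply connected. With the notation $H_t=\{w:\re w>t\}$ we can thus
write
$$f=a+re^{-g}\quad\text{in }U,$$
where $g:U\to H_0$ is holomorphic and $\re g\to0$ at the finite boundary points
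of~$U$. For $t\geq0$, the components of $g^{-1}(H_t)$ are those components of
$f^{-1}(B(a,re^{-t}))$ which lie in~$U$.

\begin{la}\label{iversen}
If $\Omega\subset H_0$ is a simply connected domain and $V$ is a component of
$g^{-1}(\Omega)$, then $g(V)$ is dense in~$\Omega$.
\end{la}

{\em Proof.} A finite boundary point of $V$ either lies on $\partial U$, where
$\re g\to0$, or lies in $U$ and is mapped by $g$ outside~$\Omega$. In neither
case does $g$ have a limit value in $\Omega$ at this point. So
Lemma~\ref{dense} applies to $\chi\circ g$, where $\chi$ maps $\Omega$
conformally onto~$\D$. \qed

\begin{prop}
If $g^{-1}(H_t)$ is connected for every $t>0$, then $g:U\to H_0$ is bijective.
\end{prop}

{\em Proof.} Suppose that $g(z_1)=g(z_2)=w_0$ with $z_1\neq z_2$. Since $g$ is
open, we may move these points slightly and assume that $g'(z_1)$ and
$g'(z_2)$ are non-zero. Put $t=\re w_0$. By hypothesis $W=g^{-1}(H_t)$ is
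connected, and so it is a simply connected domain. Join $z_1$ to $z_2$ by a
cross-cut $\gamma$ of $W$ whose two end pieces are mapped by $g$ into the
horizontal ray $w_0+(0,\infty)$. The rest of $g(\gamma)$ is compact in $H_t$,
so for large $R$ the curve $g(\gamma)$ does not meet
$$\Omega=H_t\setminus\overline{B(w_0+R,R)}.$$
The domain $\Omega$ is simply connected, since $1/(w-w_0)$ maps it onto a
strip.

Let $W_1$ and $W_2$ be the components of $W\setminus\gamma$. In the local
coordinate $w=g(z)$ near $z_1$, the set $W$ is a right half-disc centered at
$w_0$, and $\gamma$ is its horizontal radius. As $\gamma$ borders on both
$W_1$ and $W_2$, each $W_j$ contains one of the two quarter-discs. Both
quarter-discs meet $\Omega$, near the vertical diameter. Since
$g^{-1}(\Omega)\subset W\setminus\gamma$, each $W_j$ therefore contains a
whole component of $g^{-1}(\Omega)$. Now $H_{t+2R}\subset\Omega$, so by
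Lemma~\ref{iversen} the set $g^{-1}(H_{t+2R})\subset W_1\cup W_2$ meets both
$W_1$ and~$W_2$. This contradicts the hypothesis. Hence $g$ is injective.

For surjectivity we use the square root trick from the proof of the Riemann
mapping theorem. If $g$ omits $w_1\in H_0$, then
$$\frac{g-w_1}{g+\overline{w_1}}=F^2$$
for some holomorphic $F:U\to\D$, and $|F|\to1$ at the finite boundary points
of~$U$. As $F^2$ is injective and has no zeros, $F(U)$ is disjoint from the
open set $-F(U)$. This contradicts Lemma~\ref{dense}. \qed

\medskip

{\em Proof of Theorems~\ref{t2} and~\ref{t3}.}
By Lemma~\ref{iversen}, each component of $g^{-1}(H_t)$, $t\geq0$, contains a
component of $g^{-1}(H_{t+1})$. Repeating this, we obtain a nested sequence of
components with empty intersection. Thus every component of $g^{-1}(H_t)$ is a
neighborhood of a direct singularity over~$a$.

In Theorem~\ref{t2} it suffices to consider neighborhoods $U=U_r$ so small
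that $f\neq a$ on~$U$. If $g$ were bijective, then $f=a+re^{-g}$ would be a
universal covering of $B(a,r)\setminus\{a\}$, and the singularity would be
logarithmic. So by the Proposition, some set $g^{-1}(H_t)$ has a component
other than $U_{re^{-t}}$. This component yields the second singularity.

In Theorem~\ref{t3}, the first paragraph with $t=0$ gives a direct singularity
over~$a$. By the Denjoy--Carleman--Ahlfors Theorem it has a neighborhood which
it shares with no other direct singularity over $a$. By Theorem~\ref{t2} it is
logarithmic. \qed

\section{An example}

We prove Theorem~\ref{t4}, beginning with the singular values of
$$f(z)=e^z\cos\sqrt z=e^z\prod_{k=1}^\infty\left(1-\frac z{z_k}\right),
\qquad z_k=\left(k-\tfrac12\right)^2\pi^2.$$
The zeros of $f$ are simple, so its critical points are the zeros of
$$\frac{f'(z)}{f(z)}=1+\sum_{k=1}^\infty\frac1{z-z_k}
=1-\frac{\tan\sqrt z}{2\sqrt z}.$$
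This function is non-real off the real axis, has negative derivative on it,
and is positive at $1<z_1$. Hence every critical point $c$ is real and simple
and satisfies $c>1$. There are infinitely many of them by Rolle's theorem.
From $\tan\sqrt c=2\sqrt c$ we get $|f(c)|=e^c/\sqrt{1+4c}$, which is
increasing for $c>1$. So the critical values are distinct and non-zero, and
they tend to~$\infty$.

The product shows that $|f(x+iy)|$ increases to $\infty$ with $|y|$, locally
uniformly in~$x$. Therefore the components of $\{z:|f(z)|<R\}$ correspond,
under vertical projection, to those of $\{x\in\R:|f(x)|<R\}$, and bounded ones
correspond to bounded ones. Now $f$ tends to $0$ along the negative axis and is
unbounded on the positive axis. So exactly one component $U_R$ is unbounded,
and it lies in a left half-plane. Since $f(0)=1$, the component $U_1$ lies in
$\{z:\re z<0\}$ and contains no zeros. Thus $0$ is locally omitted. Near
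$\infty$ in any left half-plane, $f$ has a logarithm of the form
$z+O(|z|^{1/2})$, so $0$ is the only finite asymptotic value.

Let $S$ consist of $0$ and the critical values. Then $S$ is infinite and has no
finite limit point, and $f$ is a covering over $\C\setminus S$. The monodromy
around a critical value is a transposition. The monodromy around $0$ has one
infinite cycle, which comes from $U_R$ with $R$ small, and fixes all other
points.

\medskip

The domain $D$ will absorb the critical values one at a time along spiralling
paths, as in the construction of Rempe-Gillen and Sixsmith~\cite{RS}. We keep
track of the process by means of Hurwitz's transformations of the
monodromy~\cite{Hu}.

Fix $b\in\C\setminus S$ and put $X=f^{-1}(b)$. Choose a homeomorphism $h$ of
the plane with $h(b)=0$ and $h(S)=\{1,2,3,\dots\}$, and set
$$n=h(0),\qquad D_h=h^{-1}\bigl(B(0,n-\tfrac12)\bigr).$$
The Jordan domain $D_h$ contains $b$ but not~$0$. Let $\lambda_k$ be the loop
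which runs from $0$ through the upper half-plane towards $k$, goes once
counterclockwise around $k$, and returns the same way. Lifting
$h^{-1}(\lambda_k)$ by $f$ gives a permutation $\sigma_k$ of~$X$. We multiply
permutations from left to right. The $\sigma_k$ together act transitively,
because $\C\setminus f^{-1}(S)$ is connected. The permutation $\sigma_n$ is an
infinite cycle and the others are transpositions. Each orbit of the group
$G=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ lies in a single component
of~$f^{-1}(D_h)$.

We shall modify $h$ by following it with homeomorphisms of two kinds.
\begin{itemize}
\item[(A)] A Dehn twist, in either direction, in a thin annulus around the
circle $|w|=n+\frac12$. This preserves $n$ and $\sigma_1,\dots,\sigma_n$, and
conjugates the remaining $\sigma_k$ by $(\sigma_1\cdots\sigma_n)^{\pm1}$.
\item[(B)] The $(2m+1)$-st power of a half twist which is supported near the
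segment $[n,n+1]$ and interchanges its endpoints. With the appropriate
direction of twisting, this replaces the pair $(\sigma_n,\sigma_{n+1})$ by
$(\tau,\tau C)$, where
$$C=\sigma_n\sigma_{n+1},\qquad\tau=C^{-m}\sigma_{n+1}C^m.$$
It preserves the other $\sigma_k$ and increases $n$ by one.
\end{itemize}
Both homeomorphisms are the identity on $B(0,n-\frac12)$, so $D_h$ and $G$ can
only grow under these moves.

\begin{la}\label{merge}
Any two points $x,y\in X$ lie in the same orbit of $G$ after finitely many
suitable moves.
\end{la}

{\em Proof.} For $k\geq n$, the group $\langle\sigma_1,\dots,\sigma_k\rangle$
has exactly one infinite orbit $O_k$, namely the one containing the cycle
of~$\sigma_n$. We first show that, for every choice of~$h$,
\begin{equation}\label{cycle}
O_k\text{ is a single cycle of }\sigma_1\cdots\sigma_k.
\end{equation}
The product is the monodromy along the boundary of
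$\Delta=h^{-1}(B(0,k+\frac12))$. A finite cycle of it corresponds to a Jordan
curve in $f^{-1}(\partial\Delta)$. By the argument principle, the interior of
this curve is a bounded component of $f^{-1}(\Delta)$. This component contains
the points of the cycle, whose orbit is therefore finite. So $O_k$ consists of
infinite cycles. As the product agrees with $\sigma_n$ outside a finite set,
each of these cycles contains a forward tail of the cycle of $\sigma_n$, and
so there is only one. This proves~\eqref{cycle}.

By transitivity, $x,y\in O_k$ for some $k\geq n$. Applying (B) $k-n$ times does
not change the group $\langle\sigma_1,\dots,\sigma_k\rangle$, so we may assume
that $x,y\in O_n$. Every orbit of $G$ in $O_n$ meets the cycle of $\sigma_n$,
since otherwise it would be invariant under $\sigma_n$ as well. Hence we can
write
$$\sigma_n=(\dots,x_{-1},x_0,x_1,x_2,\dots)$$
in such a way that, for some $d\geq0$, one of the $G$-orbits of $x$ and $y$
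contains $x_0$ and the other contains~$x_d$. It suffices to show that a
positive $d$ can be reduced by one.

Some $\sigma_k$ with $k>n$ moves a point of $O_n$; otherwise transitivity would
give $O_n=X$, and $\sigma_{n+1}$ would be the identity. As long as
$\sigma_{n+1}$ fixes $O_n$ pointwise, the move (B) merely interchanges
$\sigma_n$ and $\sigma_{n+1}$, and alters neither the infinite cycle nor its
orbit. We may thus assume that $\sigma_{n+1}=(p,q)$ with $p\in O_n$. Then
$q\notin O_n$, for otherwise multiplication by $\sigma_{n+1}$ would split a
finite cycle off the cycle $O_n$ of $\sigma_1\cdots\sigma_n$, contrary to
\eqref{cycle} for $k=n+1$. By \eqref{cycle} for $k=n$, we can use moves (A) to
arrange that $p=x_0$, with $q$ still outside~$O_n$. Now
$C=(\dots,x_{-1},q,x_0,x_1,x_2,\dots)$, and the move (B) with $m=1$ gives
$$\tau=(x_0,x_1),\qquad\tau C=(\dots,x_{-1},q,x_0,x_2,x_3,\dots).$$
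If $d=1$, the new generator $\tau$ of $G$ joins the two orbits. If $d>1$, then
$x_d$ is $d-1$ steps from $x_0$ on the new infinite cycle. \qed

\medskip

Apply Lemma~\ref{merge} in turn to all pairs of points of the countable
set~$X$. The resulting Jordan domains $D_h$ increase, so their union $D$ is a
simply connected domain. It does not contain $0$, and all of $X$ lies in one
component of $f^{-1}(D)$. On the other hand, every component of $f^{-1}(D)$
meets $X$, as one sees by lifting a path in $D\setminus S$ which ends at~$b$.
Hence $f^{-1}(D)$ is connected, and Theorem~\ref{t4} is proved.

\begin{thebibliography}{99}

\bibitem{Ba} I. N. Baker, Completely invariant domains of entire functions, in
\emph{Mathematical Essays Dedicated to A. J. Macintyre}, Ohio Univ. Press,
Athens, Ohio, 1970, 33--35.

\bibitem{Bak75} I. N. Baker, The domains of normality of an entire function,
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 277--283.

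\bibitem{BE} W. Bergweiler and A. Eremenko, Direct singularities and completely
invariant domains of entire functions, \emph{Illinois J. Math.} 52 (2008),
243--259; arXiv:math/0608027.

\bibitem{E} A. Eremenko, Singularities of inverse functions, arXiv:2110.06134.

\bibitem{EL} A. Eremenko and M. Lyubich, Dynamical properties of some classes
of entire functions, \emph{Ann. Inst. Fourier} 42 (1992), 989--1020.

\bibitem{Hu} A. Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen
Verzweigungspunkten, \emph{Math. Ann.} 39 (1891), 1--60.

\bibitem{I} F. Iversen, \emph{Recherches sur les fonctions inverses des
fonctions m\'eromorphes}, Th\`ese, Helsingfors, 1914.

\bibitem{Ne} R. Nevanlinna, \emph{Analytic Functions}, Springer, Berlin, 1970.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, Berlin, 1992.

\bibitem{RS} L. Rempe-Gillen and D. Sixsmith, On connected preimages of
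simply-connected domains under entire functions, \emph{Geom. Funct. Anal.} 29
(2019), 1579--1615; arXiv:1801.06359.

\bibitem{Wa} J. Waterman, Identifying logarithmic tracts, arXiv:1902.04330.

\end{thebibliography}
\end{document}
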